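\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}}
\def\proof{\noindent{\it Proof.\ }}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\toP}{\stackrel{{\mathbb P}}{\to}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Random Graph Growth from a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the model of Farber, Gnedin and Mannan, a graph on $N$ vertices is assembled by uniform draws from a pool, which an edge enters once both its ends have been drawn. Their main theorem says that the number of edges, centered and divided by $N^{3/2}$, converges to a Gaussian bridge in $D[0,1]$. We give a short proof by constructing the graph from a random walk read backwards. Given the walk the edges are independent, and an algebraic identity reduces the result to Donsker's theorem on the whole time interval at once. The Poisson limits for the early and the last stages follow from the same construction.
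\end{abstract}

\section{The graph model}

We consider the growing random graph introduced by Farber, Gnedin and Mannan \cite{FGM}. A pool initially holds $N$ virtual vertices. At every step one element of the pool, chosen uniformly at random, is removed and declared occupied. Vertices receive the labels $1,\ldots,N$ in the order of occupation, and when vertex $j$ is occupied the $j-1$ virtual edges $i\leftarrow j$, $i<j$, enter the pool. Let $G_n$ be the graph of occupied elements just after vertex $n$ is occupied, and let $X_n$ be its number of edges, with $X_0=0$.

The main theorem of \cite{FGM} (Theorem 4 there) identifies the weak limit of
$$
Y_N(t):=\frac{X_{\lfloor tN\rfloor}-\frac{N^2}{2}\varphi(t)}{N^{3/2}},\qquad t\in[0,1],
$$
where
\begin{equation}\label{phi}
\varphi(t):=2\int_0^t\frac{s(t-s)}{1-s}\dd s=2(1-t)\log(1-t)+2t-t^2 .
\end{equation}
The original proof, the only one known to us, works with the Markov chain $(X_n)$. Convergence on $[0,1-\delta]$ comes from convergence of generators on a core. The coefficients of the limit diffusion are singular at $t=1$, so tightness near that point is proved separately, by solving a recursion for the variance and applying Chow's maximal inequality.

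Here we prove the same theorem, stated as Theorem \ref{main} below, by approximating $X_n$ with an explicit functional of a random walk. We need no transition probabilities, moments of $X_n$ or generators, and the time interval is not split. No result of \cite{FGM} is used. The tools are the inequalities of Hoeffding and Doob, and Donsker's theorem for i.i.d.\ summands together with Skorohod's representation.

The ingredients of the construction are not new. Random clocks for urn schemes go back to Athreya and Karlin \cite{AK}. Their closest use is in the pills problem, where each large pill drawn leaves a fixed number of small ones, see \cite{KP} and \cite[Section 11.3.5]{Curien}; for edge counts in another graph process see \cite{Janson}. Writing uniform order statistics as ratios of exponential sums, so as to apply Donsker's theorem, is a classical approach to empirical distributions \cite[Chapter 13]{Breiman}. Conditionally independent edges of a similar form appear in the P\'olya urn representation of preferential attachment \cite{BBCS}, which Dey and Terlov \cite{DT} use to compare a subgraph count with its conditional mean.

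{\it Notation:} we write $\toP$ for convergence in probability and $\Rightarrow$ for weak convergence of processes. For a function $f$ on $[0,1]$ we put $f^*(y):=\sup_{0\le x\le y}|f(x)|$.

\section{Construction by marking}

Let $0=\Gamma_0<\Gamma_1<\Gamma_2<\cdots$ be a random walk with i.i.d.\ exponential steps of mean $1$. Independently of the walk, let $U_{ij}$, $i<j$, be i.i.d.\ uniform on $[0,1]$. Assign
$$
\mbox{the mark }\Gamma_{N-j+1}\mbox{ to vertex }j,\qquad
\mbox{the mark }U_{ij}\,\Gamma_{N-j+1}\mbox{ to edge }i\leftarrow j,
$$
and occupy the elements in decreasing order of their marks.

This reproduces the graph process. To see it, deal the vertex marks in random order to the $N$ yet unlabelled vertices. Given $\Gamma_{N+1}$, these marks are i.i.d.\ uniform on $[0,\Gamma_{N+1}]$. Now suppose that at some step, given the past, the marks in the pool are i.i.d.\ uniform on an interval $[0,c]$. An edge that has not yet entered the pool has a smaller mark than some virtual vertex. So the next element to be occupied is the one with the largest mark $c'$ in the pool, and by symmetry it is a uniform choice from the pool. Given this element and $c'$, the other marks in the pool, together with the marks $U_{ij}c'$ of any newly added edges, are i.i.d.\ uniform on $[0,c']$. The claim follows by induction.

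For $j\le n$, the edge $i\leftarrow j$ belongs to $G_n$ exactly when its mark exceeds $\Gamma_{N-n+1}$. Hence, given the walk $\Gamma$, the edges of $G_n$ are present independently, with probabilities
\begin{equation}\label{p}
p_{jn}=1-\frac{\Gamma_{N-n+1}}{\Gamma_{N-j+1}} .
\end{equation}
Substituting $m=N-j+1$, the conditional mean becomes
\begin{equation}\label{Lambda}
\Lambda_n:=\me[X_n\,|\,\Gamma]=\sum_{m=k}^N (N-m)\left(1-\frac{\Gamma_k}{\Gamma_m}\right),\qquad k=N-n+1 .
\end{equation}

Hoeffding's inequality \cite{Hoeffding} states that a sum of $r$ independent indicators deviates from its mean by more than $\lambda$ with probability at most $2e^{-2\lambda^2/r}$. Applying it given $\Gamma$, with $r\le N^2/2$, and summing over $n$, we get
\begin{equation}\label{conc}
\prob\Big[\max_{1\le n\le N}|X_n-\Lambda_n|>N\sqrt{\log N}\Big]\le 2N^{-3}.
\end{equation}
Thus on the scale $N^{3/2}$ only the walk matters.

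\section{The conditional mean}

Extend the walk by linear interpolation to an increasing function $\Gamma(u)$, $u\ge0$. For $0\le x\le y\le 1$, $y>0$, define
$$
R_N(x,y):=\frac{\Gamma(Nx)}{\Gamma(Ny)}\in[0,1],\qquad
H_N(x,y):=\sqrt N\left(\frac xy-R_N(x,y)\right),
$$
and introduce the continuous process
$$
Z_N(x):=\int_x^1(1-y)H_N(x,y)\dd y,\qquad x\in[0,1].
$$

The summand in (\ref{Lambda}) is the difference of the functions $N-u$ and $(N-u)\Gamma_k/\Gamma(u)$, taken at $u=m$. Each is nonincreasing on $[k,N]$ with values in $[0,N]$, so its sum exceeds its integral by an amount between $0$ and $N$. Therefore, with $x=k/N$, the conditional mean $\Lambda_n$ is within $N$ of
\begin{equation}\label{integral}
N^2\int_x^1(1-y)\big(1-R_N(x,y)\big)\dd y=\frac{N^2}{2}\,\varphi(1-x)+N^{3/2}Z_N(x).
\end{equation}
The equality follows from (\ref{phi}) by the substitution $s=1-y$.

For $t\in[0,1]$ take $n=\max(1,\lfloor tN\rfloor)$, so that $X_{\lfloor tN\rfloor}=X_n$, and let $x_N(t):=(N-n+1)/N$. Then $|x_N(t)-(1-t)|\le 2/N$. As $\varphi$ is increasing and convex, its increment over an interval of length at most $2/N$ is bounded by $\varphi(1)-\varphi(1-2/N)=O(N^{-1}\log N)$. So (\ref{conc}) and (\ref{integral}) show that, with probability at least $1-2N^{-3}$,
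\begin{equation}\label{reduce}
\sup_{t\in[0,1]}\big|Y_N(t)-Z_N(x_N(t))\big|=O(N^{-1/2}\log N).
\end{equation}

\section{Gaussian fluctuations}

Let $B$ be a standard Brownian motion. The Gaussian bridge of \cite{FGM} is
$$
Y(t):=(1-t)\int_0^t\frac{s+\log(1-s)}{1-s}\dd B(s),\quad 0\le t<1,\qquad Y(1):=0.
$$

To connect $Z_N$ with Brownian motion, consider the scaled walk
$$
W_N(x):=\frac{\Gamma(Nx)-Nx}{\sqrt N},\qquad x\in[0,1].
$$
Since $R_N(x,y)\Gamma(Ny)=\Gamma(Nx)$, we have the exact identity
\begin{equation}\label{key}
H_N(x,y)=\frac{R_N(x,y)\,W_N(y)-W_N(x)}{y},
\end{equation}
and since $0\le R_N\le1$ it gives
\begin{equation}\label{dom}
|H_N(x,y)|\le \frac{2\,W_N^*(y)}{y}.
\end{equation}
The values of $W_N$ at the points $0,1/N,\ldots,\lfloor Ny\rfloor/N,y$ form a martingale whose last term has variance at most $y$, and the supremum $W_N^*(y)$ is attained at one of these points. Doob's $L^2$ maximal inequality therefore yields
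\begin{equation}\label{doob}
\me[W_N^*(y)^2]\le 4\,\me[W_N(y)^2]\le 4y .
\end{equation}

\begin{theorem}\label{main}
As $N\to\infty$, we have $Y_N\Rightarrow Y$ in the Skorohod space $D[0,1]$.
\end{theorem}

\proof The steps of the walk have mean and variance $1$, so by Donsker's theorem $W_N\Rightarrow W$ in $C[0,1]$, where $W$ is a standard Brownian motion. By (\ref{reduce}) it suffices to find the limit law of $Z_N\circ x_N$, which is a function of $W_N$ alone. By Skorohod's representation theorem we may thus assume that $W_N\to W$ uniformly, almost surely. (See \cite[Theorems 8.2 and 6.7]{Billingsley} for these two results.) Put
$$
H(x,y):=\frac{(x/y)\,W(y)-W(x)}{y},\qquad Z(x):=\int_x^1(1-y)H(x,y)\dd y,
$$
and note that (\ref{dom}) and (\ref{doob}) hold for $H$ and $W$ as well.

Fix $y\in(0,1]$. The right side of (\ref{dom}) is almost surely bounded in $N$, so $R_N(x,y)=x/y-H_N(x,y)/\sqrt N\to x/y$ uniformly in $x\le y$. Inserting this in (\ref{key}) gives
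$$
D_N(y):=\sup_{0\le x\le y}|H_N(x,y)-H(x,y)|\to0\quad\mbox{almost surely.}
$$
By (\ref{dom}) and (\ref{doob}), the $L^2$ norm of $D_N(y)$ is at most $8/\sqrt y$. Hence $\me[D_N(y)]\le 8/\sqrt y$, and $\me[D_N(y)]\to0$ by uniform integrability. Since $8/\sqrt y$ is integrable on $(0,1]$, dominated convergence yields
$$
\me\Big[\sup_{x\in[0,1]}|Z_N(x)-Z(x)|\Big]\le\int_0^1\me[D_N(y)]\dd y\to0 .
$$
In particular $Z$ is almost surely continuous on $[0,1]$, and so
$$
\sup_{t\in[0,1]}|Z_N(x_N(t))-Z(1-t)|\toP0 .
$$

It remains to check that $Z(1-\cdot)$ has the law of $Y$. Both vanish at $t=1$, because $H(0,y)=0$. For $t<1$ let
$$
M(t):=\frac{W(1-t)}{1-t}-W(1).
$$
This is a continuous centered Gaussian process, with
$$
{\rm Cov}(M(s),M(t))=\frac1{1-s}-1=\int_0^s\frac{{\rm d}u}{(1-u)^2},\qquad s\le t,
$$
so it has the law of the process $\int_0^t(1-s)^{-1}\dd B(s)$. Substituting $y=1-s$ in the definition of $Z$ and integrating by parts, we obtain
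\begin{align*}
Z(1-t)&=(1-t)\int_0^t\frac{-s}{1-s}\,\big(M(t)-M(s)\big)\dd s\\
&=(1-t)\int_0^t\big(s+\log(1-s)\big)\dd M(s),
\end{align*}
and the last process is distributed as $Y$. \qed

\medskip

The endpoint $t=1$, singular for the diffusion, corresponds here to the starting point of the walk. All that is left of the singularity is the integrable bound $8/\sqrt y$.

The fluid limit \cite[Theorem 3]{FGM} is an immediate consequence of Theorem \ref{main}:
$$
\sup_{t\in[0,1]}\Big|\frac{2}{N^2}X_{\lfloor tN\rfloor}-\varphi(t)\Big|=\frac{2\,Y_N^*(1)}{\sqrt N}\toP0 .
$$

\section{Poisson approximation at the two ends}

Finally, we show that the two Poisson limits of \cite{FGM} follow from the law of large numbers for the same walk. The limit for the last stages (Theorems 5 and 6 there) was found by computing moments of all orders and appealing to a P\'olya urn. In our construction the limiting Poisson process is $(\Gamma_k)$ itself.

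\begin{theorem}
For each fixed $k\ge1$, almost surely as $N\to\infty$,
$$
\frac{{N\choose2}-X_{N-k+1}}{N\log N}\to\Gamma_k .
$$
Thus these variables converge jointly to the successive points of a unit rate Poisson process.
\end{theorem}

\proof Take $n=N-k+1$, so that ${N\choose 2}-{n\choose 2}=O(N)$. By (\ref{Lambda}), (\ref{conc}) and the Borel--Cantelli lemma, almost surely
$$
{N\choose2}-X_n=\Gamma_k\sum_{m=k}^N\frac{N-m}{\Gamma_m}+O(N\sqrt{\log N}).
$$
Since $\Gamma_m\sim m$, the sum is asymptotic to $N\log N$. \qed

\medskip

The early stages \cite[Theorem 2]{FGM} are governed by the other end of the walk. We set $X_n=X_N$ for $n>N$.

\begin{theorem}
Let $\Pi$ be a Poisson process with $\me[\Pi(t)]=t^3/6$. Then $(X_{\lfloor tN^{1/3}\rfloor},\,t\ge0)\Rightarrow\Pi$ in $D[0,\infty)$.
\end{theorem}

\proof Fix $0=t_0<t_1<\cdots<t_r=T$. The sequence $(\Gamma_N-\Gamma_{N-i})_{0\le i\le N}$ has the law of $(\Gamma_i)_{0\le i\le N}$. By the law of large numbers, its $i$th term is $i+o_\prob(N^{1/3})$ uniformly in $i\le TN^{1/3}$, and $\Gamma_N\sim N$. So (\ref{p}) gives
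$$
p_{jn}=\frac{n-j}{N}+o_\prob(N^{-2/3}),\qquad \Lambda_n=\frac1N{n\choose3}+o_\prob(1),
$$
uniformly in $j\le n\le TN^{1/3}$.

Given $\Gamma$, let $q_{e\ell}$ be the probability that edge $e$ contributes to the increment of the scaled process over $(t_{\ell-1},t_\ell]$. The conditional generating function of the $r$ increments at $z\in[0,1]^r$ equals $\prod_e(1-a_e)$, where $a_e=\sum_\ell(1-z_\ell)q_{e\ell}$. By the last display,
$$
\max_e a_e\toP0,\qquad \sum_e a_e\toP a:=\sum_{\ell=1}^r(1-z_\ell)\,\frac{t_\ell^3-t_{\ell-1}^3}{6}.
$$
Hence the product tends to $e^{-a}$ in probability and, being bounded, in mean. This proves convergence of the finite-dimensional distributions. By monotonicity, the times at which the process reaches the levels $1,2,\ldots$ then converge jointly in distribution to the jump times of $\Pi$. These are positive, distinct and tend to infinity, so the convergence holds in $D[0,\infty)$. \qed

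\end{document}
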